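\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Gap}{\mathrm{Gap}}
\renewcommand{\paragraph}[1]{\medskip\noindent\textbf{#1}.}

\title{A Short Proof of the Gap Bound for\\ Dynamic Averaging on Cycles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In dynamic averaging on a cycle of $n$ nodes, each step brings a random weight $W$ to a random edge, whose endpoints then share their combined load equally. Alistarh, Nadiradze, and Sabour proved that, if $\E[W^2]\le 1$, the expected gap between the largest and the smallest load is $O(\sqrt n\log n)$ at all times.

We give an elementary one-page proof of their theorem, with the explicit bound $\sqrt n\ln(n+1)$ for every $n\ge3$. By the parallelogram law, no linear combination of the load differences across edges has larger variance than it would have for white noise. The bound on the gap then follows from the triangle inequality in the Fourier basis.
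\end{abstract}

\section{Introduction}

A balls-into-bins process distributes arriving weights over $n$ bins, and is judged by its \emph{gap}, the difference between the heaviest and the lightest bin. Two random choices per ball keep the maximum load small~\cite{ABKU}. Peres, Talwar, and Wieder~\cite{PTW} studied the case where the two choices must form an edge of a graph. Their bound depends on expansion, and on the cycle it gives a gap of $O(n\log n)$.

Alistarh, Nadiradze, and Sabour~\cite{ANS} considered the variant in which the endpoints of the chosen edge \emph{average} their loads after each arrival. Their main theorem bounds the expected gap on the cycle by $O(\sqrt n\log n)$, uniformly in time, and asks only that the weights have a bounded second moment.

\paragraph{Contribution}
We give a simpler proof of this theorem under the same hypotheses. For all $n\ge 3$ and $t\ge0$, we show that
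\[
  \E[\Gap(t)]\le \sqrt{n\,\E[W^2]}\,\ln(n+1).
\]
The proof consists of Lemma~\ref{lem:variance} and Theorem~\ref{thm:upper}, and relies on no earlier result about the process.

\paragraph{Technical Argument}
Let $x_j$ be the load of node $j$. The proof in~\cite{ANS} has two parts. The first bounds the hop potentials $\phi_k=\sum_j(x_{j+k}-x_j)^2$. It derives $n-1$ coupled recurrences and exhibits their fixed point. Since the recurrences have negative coefficients, it then needs a chain of monotonicity inequalities to stay below that point. The second part covers the cycle by a recursive family of subsets, and needs a separate construction when $n$ is not a power of two.

We work with the differences $g_j=x_{j+1}-x_j$ and prove that, when $\E[W^2]=1$,
\[
  \E\Big|\sum_j a_jg_j\Big|^2\le\sum_j|a_j|^2\qquad\text{for every vector }a.
\]
Hop potentials only involve indicator vectors of arcs, a family that one step of the process does not preserve. Once all vectors are allowed, the induction step is the parallelogram law, and there is no system to solve. We may also take $a$ to be a Fourier mode. The gap is at most twice the sum of the moduli of the nonconstant Fourier coefficients, so no covering is needed, and all $n$ are treated alike.

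\paragraph{Lower Bound}
It is also shown in~\cite{ANS} that the expected squared gap is $\Omega(n\E[W^2])$ as $t\to\infty$. By following one Fourier coefficient, we obtain this for all $t\ge n^3$.

\paragraph{Extensions and Overview}
Sections~\ref{sec:variance} and~\ref{sec:upper} contain the entire proof of the main theorem. Section~\ref{sec:lower} gives the lower bound. The Appendix is a supplement: it combines the main theorem with an argument of Kraizberg to remove the logarithm when $\E[W^2\ln^2(2+|W|)]$ is finite.

\paragraph{Related Work}
Sharper bounds are known for bounded weights, as special cases of results on regular graphs. For unit weights, Berenbrink, Hintze, Hosseinpour, Kaaser, and Rau~\cite{BHHKR} obtained $O(\sqrt{n\log n})$, using a drift theorem and effective resistances. For weights in $[0,1]$, Kraizberg~\cite{K} obtained the optimal order $O(\sqrt n)$. He bounds a moment generating function through the pseudoinverse of the Laplacian, deduces tail bounds, and applies generic chaining. As stated, neither result covers the unbounded weights of~\cite{ANS}.

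Kraizberg's argument is the closest to ours. It already uses induction on time over a family of test vectors, and Lemma~\ref{lem:variance} is a second-moment counterpart of his exponential estimate. With second moments of edge differences, the induction needs no correction term, Taylor expansion, or restriction on the size of the test vector. Our other ingredients are classical. Without arrivals, the differences follow the update rule of the potlatch process, and identity~\eqref{eq:dual} is its duality with the smoothing process~\cite{LS,BB}. Deducing a uniform bound from mean-square information by summing Fourier coefficients goes back to Bernstein's theorem on absolute convergence~\cite[Section~I.6]{Katz}. Using the slowest mode for a lower bound is standard for Markov chains, as in~\cite{Wilson}.

\section{Averaging on the Cycle: Bounding the Edge Differences}
\label{sec:variance}

\paragraph{Preliminaries}
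The cycle has $n\ge3$ nodes, indexed modulo $n$. Node $j$ has load $x_j(t)$ at time $t$, and $x_j(0)=0$. Step $t$ draws a uniform edge $(i,i+1)$ and a real weight $w(t)$ distributed as $W$, with all draws independent. It sets
\[
  x_i(t+1)=x_{i+1}(t+1)=\frac{x_i(t)+x_{i+1}(t)+w(t)}{2}
\]
and leaves the other loads alone. We write
\[
  \Gap(t)=\max_jx_j(t)-\min_jx_j(t),\qquad g_j(t)=x_{j+1}(t)-x_j(t),
\]
and assume that $\sigma^2=\E[W^2]$ is finite, so that all loads are square integrable. For $a\in\mathbb C^n$, let $a\cdot g=\sum_ja_jg_j$ and $\|a\|^2=\sum_j|a_j|^2$.

Suppose that step $t$ draws the edge $(i,i+1)$. Only three differences change: $g_i$ becomes zero, $g_{i-1}$ gains $(g_i+w)/2$, and $g_{i+1}$ gains $(g_i-w)/2$. Hence
\begin{equation}\label{eq:dual}
  a\cdot g(t+1)=a^{(i)}\cdot g(t)+\frac{a_{i-1}-a_{i+1}}{2}\,w(t),
\end{equation}
where $a^{(i)}$ is the vector $a$ with its entry $a_i$ replaced by $(a_{i-1}+a_{i+1})/2$.

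\begin{lemma}\label{lem:variance}
For all $t\ge0$ and $a\in\mathbb C^n$, we have $\E|a\cdot g(t)|^2\le\sigma^2\|a\|^2$.
\end{lemma}

\begin{proof}
We use induction on $t$, for all $a$ at once, starting from $g(0)=0$. By rotational symmetry all nodes have the same expected load, so $\E[g(t)]=0$. The vector $g(t)$, the weight $w(t)$, and the edge drawn in step $t$ are independent. Therefore, for each $i$, the cross term in the squared modulus of~\eqref{eq:dual} has mean zero. The induction hypothesis for $a^{(i)}$, followed by the parallelogram law, gives
\begin{align*}
  \E|a\cdot g(t+1)|^2
  &\le\frac{\sigma^2}{n}\sum_i\Big(\|a^{(i)}\|^2
       +\Big|\frac{a_{i-1}-a_{i+1}}{2}\Big|^2\Big)\\
  &=\frac{\sigma^2}{n}\sum_i\Big(\|a\|^2-|a_i|^2
       +\frac{|a_{i-1}|^2+|a_{i+1}|^2}{2}\Big)
   =\sigma^2\|a\|^2.\qedhere
\end{align*}
\end{proof}

\section{Upper Bound on the Gap for All $n$}
\label{sec:upper}

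Let $\omega=e^{2\pi\sqrt{-1}/n}$, and let $F_k(t)=\sum_j\omega^{-jk}x_j(t)$ be the Fourier coefficients of the loads. Shifting the index of summation shows that
\begin{equation}\label{eq:shift}
  \sum_j\omega^{-jk}g_j(t)=(\omega^k-1)F_k(t).
\end{equation}

\begin{theorem}\label{thm:upper}
For all $n\ge3$ and $t\ge0$, we have $\E[\Gap(t)]\le\sigma\sqrt n\,\ln(n+1)$.
\end{theorem}

\begin{proof}
By Fourier inversion, $x_j=\frac1n\sum_{k=0}^{n-1}\omega^{jk}F_k$. So every load is within $\frac1n\sum_{k=1}^{n-1}|F_k|$ of the average load $F_0/n$, and
\[
  \Gap(t)\le\frac2n\sum_{k=1}^{n-1}|F_k(t)|.
\]
For $1\le k\le n-1$, apply Lemma~\ref{lem:variance} to $a_j=\omega^{-jk}$, which has $\|a\|^2=n$. By~\eqref{eq:shift} and the Cauchy--Schwarz inequality,
\[
  \E|F_k(t)|\le\frac{\sigma\sqrt n}{|\omega^k-1|}=\frac{\sigma\sqrt n}{2\sin(\pi k/n)}.
\]
Pair $k$ with $n-k$, and use $\sin(\pi k/n)\ge2k/n$ for $k\le n/2$. With the convexity of $1/u$, this gives
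\[
  \E[\Gap(t)]\le\sigma\sqrt n\sum_{k=1}^{\lfloor n/2\rfloor}\frac1k
  \le\sigma\sqrt n\int_{1/2}^{(n+1)/2}\frac{du}{u}
  =\sigma\sqrt n\,\ln(n+1).\qedhere
\]
\end{proof}

\section{Gap Lower Bound}
\label{sec:lower}

The coefficient $F_1$ alone yields the lower bound of~\cite{ANS}, with an explicit time.

\begin{theorem}\label{thm:lower}
For all $n\ge3$ and $t\ge n^3$, we have $\E[\Gap(t)^2]\ge\sigma^2n/40$.
\end{theorem}

\begin{proof}
A step with edge $(i,i+1)$ and weight $w$ adds $(w+g_i)/2$ to $x_i$ and $(w-g_i)/2$ to $x_{i+1}$. It therefore changes $F_1$ by
\[
  D=\omega^{-i}\Big(\frac{1+\omega^{-1}}{2}\,w+\frac{1-\omega^{-1}}{2}\,g_i\Big).
\]
The numbers $1+\omega^{-1}$ and $1-\omega^{-1}$ are perpendicular in the plane, so $|D|^2\ge w^2\cos^2(\pi/n)\ge w^2/4$. By~\eqref{eq:shift} and $\sum_i\omega^{-i}=0$, the average of $D$ over $i$ is $-\rho F_1/2$, where $\rho=\frac4n\sin^2(\pi/n)$. Expanding $|F_1+D|^2$ gives
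\[
  \E|F_1(t+1)|^2\ge(1-\rho)\,\E|F_1(t)|^2+\sigma^2/4.
\]
Since $16/n^3\le\rho\le\min\{1,4\pi^2/n^3\}$, for $t\ge n^3$ we obtain
\[
  \E|F_1(t)|^2\ge\frac{\sigma^2}{4\rho}\big(1-(1-\rho)^t\big)
  \ge\frac{\sigma^2n^3(1-e^{-16})}{16\pi^2}\ge\frac{\sigma^2n^3}{160}.
\]
Finally, $F_1$ is unchanged if we subtract from all loads the midpoint of their range. Thus $|F_1(t)|\le n\,\Gap(t)/2$, and the claim follows.
\end{proof}

\section{Discussion and Future Work}

The upper bound uses nothing about the process beyond Lemma~\ref{lem:variance}. That lemma also recovers the hop potentials. If $a$ is the indicator of an arc of $k$ edges minus the constant $k/n$, then $\|a\|^2=k(n-k)/n$, and $a\cdot g$ is a $k$-hop difference because $\sum_jg_j=0$. Hence $\E[\phi_k]\le\sigma^2k(n-k)$, against $\sigma^2(k(n-k)-1)$ in~\cite{ANS}.

The Appendix removes the logarithm under slightly more than a second moment. We leave open whether $\E[W^2]\le1$ alone implies an expected gap of $O(\sqrt n)$.

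\begin{thebibliography}{9}

\bibitem{ANS}
D.~Alistarh, G.~Nadiradze, and A.~Sabour.
Dynamic averaging load balancing on cycles.
\emph{Algorithmica} 84(4):1007--1029, 2022.
Our description follows the March 2020 preprint, arXiv:2003.09297.

\bibitem{ABKU}
Y.~Azar, A.~Z.~Broder, A.~R.~Karlin, and E.~Upfal.
Balanced allocations.
\emph{SIAM J. Comput.} 29(1):180--200, 1999.

\bibitem{BB}
S.~Banerjee and K.~Burdzy.
Rates of convergence to equilibrium for potlatch and smoothing processes.
\emph{Ann. Probab.} 49(3):1129--1163, 2021.

\bibitem{BHHKR}
P.~Berenbrink, L.~Hintze, H.~Hosseinpour, D.~Kaaser, and M.~Rau.
Dynamic averaging load balancing on arbitrary graphs.
arXiv:2302.12201, 2023.

\bibitem{Katz}
Y.~Katznelson.
\emph{An Introduction to Harmonic Analysis}, third edition.
Cambridge University Press, 2004.

\bibitem{K}
D.~Kraizberg.
Dynamic averaging on regular graphs.
arXiv:2607.00966, 2026.

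\bibitem{LS}
T.~M.~Liggett and F.~Spitzer.
Ergodic theorems for coupled random walks and other systems with locally interacting components.
\emph{Z. Wahrsch. Verw. Gebiete} 56:443--468, 1981.

\bibitem{PTW}
Y.~Peres, K.~Talwar, and U.~Wieder.
Graphical balanced allocations and the $(1+\beta)$-choice process.
\emph{Random Structures Algorithms} 47(4):760--775, 2015.

\bibitem{Wilson}
D.~B.~Wilson.
Mixing times of lozenge tiling and card shuffling Markov chains.
\emph{Ann. Appl. Probab.} 14(1):274--325, 2004.

\end{thebibliography}

\appendix

\section{Upper Bound on the Gap, Lighter Tails}

Nothing above depends on this section. The next lemma and its proof are Kraizberg's exponential estimate~\cite{K}, specialized to the cycle and written in terms of edge differences. We keep the range of $W$ separate from its second moment, which will allow a truncation.

For a real vector $a$, let $Q(a)=\sum_j(a_{j+1}-a_j)^2$ and $\Psi(a)=2\|a\|^2+Q(a)$.

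\begin{lemma}\label{lem:mgf}
Suppose that $\E[W^2]\le1$ and $|W|\le B$, where $B\ge1$. Then $\E[e^{a\cdot g(t)}]\le e^{\Psi(a)}$ for all $t\ge0$ and all real $a$ with $\max_j|a_j|\le1/(4B)$.
\end{lemma}

\begin{proof}
We use induction on $t$; the case $t=0$ is clear. Put $c_i=(a_{i-1}+a_{i+1})/2-a_i$ and $d_i=(a_{i-1}-a_{i+1})/2$. Then $a_{i\mp1}-a_i=c_i\pm d_i$, and
\[
  \sum_id_i=0,\qquad \sum_ia_ic_i=-\frac{Q(a)}{2},\qquad \sum_i(c_i^2+d_i^2)=Q(a).
\]
Passing from $a$ to $a^{(i)}$ preserves the bound on the entries, adds $2a_ic_i+c_i^2$ to $\|a\|^2$, and subtracts $2c_i^2$ from $Q$. It thus adds $4a_ic_i$ to $\Psi$. By~\eqref{eq:dual} and the induction hypothesis,
\[
  \E[e^{a\cdot g(t+1)}]\le e^{\Psi(a)}\cdot\frac1n\sum_i\E[e^{y_i}],
  \qquad\text{where } y_i=4a_ic_i+d_iW.
\]
We have $|y_i|\le|c_i|+|d_iW|\le3/4$, so $e^{y_i}\le1+y_i+y_i^2$. Moreover, $\sum_iy_i=-2Q(a)$ and $\sum_i\E[y_i^2]\le2\sum_i(c_i^2+d_i^2)=2Q(a)$. Hence $\sum_i\E[e^{y_i}]\le n$.
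\end{proof}

\begin{theorem}
Suppose that $\E[W^2]\le1$ and that $K=\E[W^2\ln^2(2+|W|)]$ is finite. Then $\E[\Gap(t)]\le(C+3\sqrt K)\sqrt n$ for all $n\ge 3$ and $t\ge0$, where $C$ is an absolute constant.
\end{theorem}

\begin{proof}
Let $B=n^{1/3}$. Run the process twice with the same edges, once with the weights $w\mathbf 1_{\{|w|>B\}}$ and once with the weights $w\mathbf 1_{\{|w|\le B\}}$. By linearity the true loads are the sums of the loads in the two runs, so $\Gap(t)$ is at most the sum of the two gaps.

In the first run the weights have second moment at most $K/\ln^2(2+B)\le9K/\ln^2(n+1)$. By Theorem~\ref{thm:upper}, its expected gap is at most $3\sqrt{Kn}$.

For the second run we use standard dyadic chaining. For $h\in\{1,2,4,\dots\}$ with $h<n$, let $M_h$ be the maximum of $|x_{j+h}-x_j|$ over the multiples $j$ of $h$ with $0\le j<n-h$. Writing a node's index in binary shows that its load is within $\sum_hM_h$ of $x_0$, so the gap is at most $2\sum_hM_h$. Let $\lambda=1/(4(B+\sqrt h))$, and let $a$ be $\pm\lambda$ times the indicator of $\{j,\dots,j+h-1\}$. Then $\Psi(a)\le4\lambda^2h\le1/4$. Summing the bound of Lemma~\ref{lem:mgf} over both signs and at most $n/h$ values of $j$ gives $\E[e^{\lambda M_h}]\le2e^{1/4}n/h\le3n/h$. By Jensen's inequality,
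\[
  \sum_h\E[M_h]\le\sum_h4(B+\sqrt h)\ln\frac{3n}{h}
  =O(B\log^2n+\sqrt n)=O(\sqrt n).\qedhere
\]
\end{proof}

\end{document}
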